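\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\spr}[2]{\langle #1,#2\rangle}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short existence proof for dynamic phase--field fracture]{A short existence proof for a phase--field model of dynamic fracture with a crack--dependent dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, under the original assumptions, of Caponi's existence theorem for a dynamic phase--field model of fracture with no viscosity in the displacement. A projection onto a cone turns the crack law into an ordinary differential equation, and the resulting Galerkin approximations satisfy the energy--dissipation balance exactly. A single averaging in time then gives both the strong continuity of the limit and its energy identity. Neither a time discretization nor a uniqueness theorem is needed.
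\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the phase--field model of dynamic brittle fracture introduced by Caponi in~\cite{Cap}. Our aim is to prove the main existence result of that work, \cite[Theorem~2.5]{Cap}, in a simpler way and with no additional hypothesis.

In the approach of Ambrosio and Tortorelli~\cite{AT}, a crack in a body $\Omega\subset\R^d$ is described by a function $v$ which is small near the crack and close to $1$ elsewhere. If $u$ is the displacement and $Eu$ its symmetrized gradient, the elastic and surface energies are
\begin{equation}\label{eq:energies}
\mathcal E(u,v):=\frac12\int_\Omega b(v)\,\mathbb CEu\cdot Eu\de x,\qquad
\mathcal H(v):=\frac1{4\eps}\int_\Omega|1-v|^2\de x+\eps\int_\Omega|\nabla v|^2\de x,
\end{equation}
a typical choice being $b(s)=(s^+)^2+\eta$. A dynamic model based on these energies was proposed in~\cite{BLR}, and solutions were constructed in~\cite{LOS} after adding a viscoelastic term to the wave equation. In~\cite{Cap} the dissipation acts on the phase field instead, and the evolution is governed by three conditions:
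\begin{itemize}
\item[$(D_1)$] the displacement solves the system of elastodynamics with stress $b(v)\mathbb CEu$;
\item[$(D_2)$] the phase field does not increase in time, and at almost every time it minimizes the functional $v^*\mapsto\mathcal E(u,v^*)+\mathcal H(v^*)+(\dot v,v^*)_{H^k(\Omega)}$ under the constraint $v^*\le v$;
\item[$(D_3)$] the work of the external data equals the increment of the kinetic, elastic, and surface energies plus the dissipation $\int_0^t\norm{\dot v}^2_{H^k(\Omega)}\de s$.
\end{itemize}
The theorem states that for $k>d/2$ such an evolution exists and is continuous in time in the energy space.

The proof in~\cite{Cap}, which is the only one we know, has two parts. The first is an alternate minimization in discrete time. By discrete energy estimates, the Aubin--Lions lemma, and the Ioffe--Olech theorem, it gives $(D_1)$, $(D_2)$, and one inequality in $(D_3)$. The second part establishes the energy identity and the continuity of $u$ when $v$ is given. It involves another time discretization, a uniqueness theorem, separate proofs of two opposite inequalities, and a restarting argument to pass from almost every time to every time.

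We replace these two parts by the following observations.
\begin{itemize}
\item[$(a)$] Let $\xi(u,v)$ be minus the $H^k$--gradient of $\mathcal E+\mathcal H$ with respect to $v$, and let $P_K$ be the projection onto the cone $K$ of admissible rates. We solve $\dot v=P_K\xi(u,v)$. If $K$ is replaced by a finite--dimensional subcone, irreversibility and the \emph{exact} balance $(D_3)$ are preserved. So the approximate solutions come from a system of ordinary differential equations, and there are no interpolants and no discrete estimates.
\item[$(b)$] The mean of a weak solution of the wave equation over $[t,t+h]$ is regular in time and solves the \emph{same} equation with slightly different data. The energy identity for regular solutions, which is just the product rule, shows that these means form a Cauchy family in the energy space, uniformly in time. This gives at once the continuity and the energy identity at every time.
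\end{itemize}

Several ideas come from earlier work. From~\cite{Cap} we keep the remark that the quadratic term in $(D_2)$ has the right sign for a semicontinuity argument, and the way of closing the proof by testing the stability condition with $\dot v$. Galerkin methods for dynamic damage are used in~\cite{Rou}, in the presence of viscoelasticity. The equation in $(a)$ is the $H^k$ analogue of the irreversible gradient flows written with a pointwise positive part, see~\cite{AK}, and~\cite{MWK} for a formal energy identity in the dynamic case. Regularizing in time to obtain energy identities is a classical method of Strauss~\cite{Str} and Lions and Magenes~\cite[Chapter~3]{LM}, and $(b)$ is a version of the commutator argument of Friedrichs~\cite{Fri}. We prove in full the statement we need. Our contribution is to combine these tools into a short proof.

The assumptions and the theorem are stated in Section~\ref{sec:model}. Section~\ref{sec:galerkin} carries out $(a)$. In Section~\ref{sec:proof} we prove $(b)$ and conclude.

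\section{Notation and formulation of the model}\label{sec:model}

The following objects are fixed: two numbers $T,\eps>0$, a bounded open Lipschitz set $\Omega\subset\R^d$, two Borel sets $\partial_{D_1}\Omega,\partial_{D_2}\Omega\subseteq\partial\Omega$, which may be empty, and an integer $k>d/2$. In particular $k\ge1$. We set
\begin{gather*}
H:=L^2(\Omega;\R^d),\qquad U:=H^1(\Omega;\R^d),\qquad V:=\{u\in U: u=0\text{ on }\partial_{D_1}\Omega\},\\
Y:=\{\chi\in H^k(\Omega):\chi=0\text{ on }\partial_{D_2}\Omega\},\qquad K:=\{\chi\in Y:\chi\le0\text{ in }\Omega\}.
\end{gather*}
We write $(\cdot,\cdot)$ and $\norm{\cdot}$ for all $L^2$ scalar products and norms on $\Omega$, and $\spr{\cdot}{\cdot}$ for duality pairings. Since $V$ is dense in $H$, we have $H\hookrightarrow V'$. Elements of $U'$ act on $V$ by restriction. Given $\alpha_0,\dots,\alpha_k\ge0$ with $\alpha_0,\alpha_k>0$, we endow $H^k(\Omega)$ with the scalar product
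\[
(\sigma,\chi)_k:=\sum_{i=0}^k\alpha_i(\nabla^i\sigma,\nabla^i\chi).
\]
Its norm $\norm{\cdot}_k$ is equivalent to the usual one, and $H^k(\Omega)$ embeds compactly in $C^0(\overline\Omega)$, see~\cite{Ada}.

The tensor $\mathbb C\in L^\infty(\Omega;\mathscr L(\R^{d\times d}_{sym};\R^{d\times d}_{sym}))$ is symmetric and uniformly positive definite. The function $b\in C^1(\R)$ is convex, nondecreasing, and bounded below by some $\eta>0$. With $\mathcal E$ and $\mathcal H$ as in~\eqref{eq:energies}, the second Korn inequality~\cite{OSY} gives
\begin{equation}\label{eq:korn}
\norm{u}_U^2\le C\big(\mathcal E(u,v)+\norm{u}^2\big)\quad\text{for all $u\in U$ and $v\in H^k(\Omega)$}.
\end{equation}
We define $A(v)\in\mathscr L(U;U')$ by $\spr{A(v)u}{\psi}:=(b(v)\mathbb CEu,E\psi)$, so that $\mathcal E(u,v)=\frac12\spr{A(v)u}{u}$. The total energy is
\[
\mathcal F(u,\dot u,v):=\tfrac12\norm{\dot u}^2+\mathcal E(u,v)+\mathcal H(v).
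\]

The data satisfy
\begin{gather}
w\in H^1(0,T;U)\cap H^2(0,T;H),\qquad f\in L^2(0,T;H),\qquad g\in H^1(0,T;V'),\label{eq:data1}\\
u^0\in w(0)+V,\qquad u^1\in H,\qquad \bar v\in H^k(\Omega),\qquad v^0\in\bar v+Y\text{ with }v^0\le1,\label{eq:data2}
\end{gather}
where $w$ and $\bar v$ are the Dirichlet data, called $w_1$ and $w_2$ in~\cite{Cap}. The work done on a pair $(u,v)$ during $[0,t]$ is $\int_0^tp\de s+q(t)-q(0)$, where
\begin{equation}\label{eq:pq}
\begin{aligned}
p&:=(f,\dot u-\dot w)+\spr{A(v)u}{\dot w}-(\dot u,\ddot w)-\spr{\dot g}{u-w},\\
q&:=(\dot u,\dot w)+\spr{g}{u-w}.
\end{aligned}
\end{equation}
This is the quantity $\mathcal W_{tot}(u,v;0,t)$ of~\cite{Cap}.

\begin{definition}\label{def:weak}
A \emph{weak solution} of the elastodynamics system is a pair
\[
u\in C^0([0,T];U)\cap C^1([0,T];H)\cap H^2(0,T;V'),\qquad v\in H^1(0,T;H^k(\Omega))\subset C^0([0,T];H^1(\Omega))
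\]
such that $u(t)-w(t)\in V$, $v(t)-\bar v\in Y$, and $v(t)\le1$ for every $t\in[0,T]$, and
\begin{equation}\label{eq:wave}
\ddot u+A(v)u=f+g\quad\text{in $V'$, a.e.\ in time}.
\end{equation}
\end{definition}

\begin{theorem}[Caponi]\label{thm:main}
Let $k>d/2$ and assume~\eqref{eq:data1} and~\eqref{eq:data2}. There is a weak solution $(u,v)$ with $u(0)=u^0$, $\dot u(0)=u^1$, and $v(0)=v^0$ which has the following properties.
\begin{itemize}
\item[(i)] Irreversibility: $v(t)\le v(s)$ in $\Omega$ whenever $0\le s\le t\le T$.
\item[(ii)] Crack stability: for a.e.\ $t\in(0,T)$ and every $v^*\in\bar v+Y$ with $v^*\le v(t)$,
\[
\mathcal E(u(t),v^*)-\mathcal E(u(t),v(t))+\mathcal H(v^*)-\mathcal H(v(t))+(\dot v(t),v^*-v(t))_k\ge0.
\]
\item[(iii)] Energy--dissipation balance: for every $t\in[0,T]$ we have $\mathcal D(t)=0$, where
\begin{equation}\label{eq:defect}
\mathcal D(t):=\Big[\mathcal F(u,\dot u,v)-q\Big]_0^t+\int_0^t\big(\norm{\dot v}_k^2-p\big)\de s.
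\end{equation}
\end{itemize}
\end{theorem}

We shall use two more standard results. The first concerns the projection $P_Q$ of $H^k(\Omega)$ onto a nonempty closed convex cone $Q$, see~\cite{Mor}. This map is $1$--Lipschitz, $P_Q0=0$, and
\begin{equation}\label{eq:proj}
\sigma=P_Q\xi\quad\Longleftrightarrow\quad\sigma\in Q,\quad(\sigma-\xi,\sigma)_k=0,\quad(\sigma-\xi,\chi)_k\ge0\ \text{ for all }\chi\in Q.
\end{equation}
The second is Carath\'eodory's theorem~\cite[Chapter~2]{CL}. Let $F\colon[0,T]\times\R^m\to\R^m$ be measurable in $t$, continuous in $y$, and bounded on each ball of $\R^m$ by an integrable function of $t$. Then the problem $\dot y=F(t,y)$, $y(0)=y^0$, has a local absolutely continuous solution, which can be continued up to $T$ unless it becomes unbounded.

We close this section by differentiating the energy. Since $b\in C^1(\R)$ and $H^k(\Omega)\hookrightarrow C^0(\overline\Omega)$, the map $v\mapsto A(v)$ is of class $C^1$ on $H^k(\Omega)$, with derivative bounded on bounded sets. Hence the formula
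\begin{equation}\label{eq:xi}
(\xi(u,v),\chi)_k:=-\partial_v(\mathcal E+\mathcal H)(u,v)[\chi]=-\tfrac12(b'(v)\chi\,\mathbb CEu,Eu)-\tfrac1{2\eps}(v-1,\chi)-2\eps(\nabla v,\nabla\chi),
\end{equation}
for $\chi\in H^k(\Omega)$, defines a continuous map $\xi\colon U\times H^k(\Omega)\to H^k(\Omega)$ which is bounded on bounded sets. When a Lipschitz curve $v\colon[0,T]\to H^k(\Omega)$ is given, we abbreviate $A(t):=A(v(t))$. This function is Lipschitz and a.e.\ differentiable in operator norm. We also put
\[
e:=\tfrac12\norm{\dot u}^2+\tfrac12\spr{Au}{u}-q.
\]

\begin{lemma}\label{lem:chain}
Let $v\colon[0,T]\to H^k(\Omega)$ be Lipschitz, and let $u\in C^0([0,T];U)\cap C^1([0,T];H)$ be such that $u-w$ takes values in $V$.
\begin{itemize}
\item[(a)] If $u\in H^1(0,T;U)\cap H^2(0,T;H)$ and $\spr{\ddot u+Au-f-g}{\dot u-\dot w}=0$ a.e., then
\begin{equation}\label{eq:mech}
e\text{ is absolutely continuous and }\dot e=p+\tfrac12\spr{\dot Au}{u}.
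\end{equation}
\item[(b)] Whenever~\eqref{eq:mech} holds, we have
\begin{equation}\label{eq:D}
\mathcal D(t)=\int_0^t(\dot v-\xi(u,v),\dot v)_k\de s\quad\text{for every }t\in[0,T].
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
In case (a) the product rule gives
\begin{align*}
\dot e+\dot q&=(\ddot u,\dot u)+\spr{Au}{\dot u}+\tfrac12\spr{\dot Au}{u},\\
p+\dot q&=(\ddot u,\dot w)+\spr{Au}{\dot w}+\spr{f+g}{\dot u-\dot w},
\end{align*}
and~\eqref{eq:mech} follows by subtraction. For (b), observe that $\mathcal F-q=e+\mathcal H(v)$ and that, by the chain rule, $\frac12\spr{\dot Au}{u}+\frac{\mathrm d}{\mathrm dt}\mathcal H(v)=-(\xi(u,v),\dot v)_k$.
\end{proof}

\section{The Galerkin scheme}\label{sec:galerkin}

Choose increasing finite--dimensional subspaces $V_n\subset V$ which contain $u^0-w(0)$ and whose union is dense in $V$, hence in $H$. Choose $u^1_n\in\dot w(0)+V_n$ with $u_n^1\to u^1$ in $H$. Let $\{\chi_j\}_{j\in\mathbb N}$ be a dense subset of the closed convex cone $K$, and set
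\[
Y_n:=\operatorname{span}\{\chi_1,\dots,\chi_n\},\qquad K_n:=K\cap Y_n.
\]
We look for $u_n\in w+H^2(0,T;V_n)$ and $v_n\in v^0+C^1([0,T];Y_n)$ such that
\begin{gather}
\spr{\ddot u_n+A(v_n)u_n-f-g}{\psi}=0\quad\text{for all }\psi\in V_n,\label{eq:gal1}\\
\dot v_n=P_{K_n}\xi(u_n,v_n),\label{eq:gal2}
\end{gather}
with $u_n(0)=u^0$, $\dot u_n(0)=u_n^1$, and $v_n(0)=v^0$. The functions in~\eqref{eq:pq} and~\eqref{eq:defect} associated with $(u_n,v_n)$ are denoted by $p_n$, $q_n$, and $\mathcal D_n$.

\begin{lemma}\label{lem:gal}
This problem has a solution on $[0,T]$. It satisfies $\mathcal D_n\equiv0$ and, with $C$ independent of $n$,
\begin{equation}\label{eq:bound}
\norm{u_n}_U+\norm{\dot u_n}+\norm{v_n}_k+\norm{\dot v_n}_k\le C\quad\text{on }[0,T].
\end{equation}
\end{lemma}

\begin{proof}
Equations~\eqref{eq:gal1} and~\eqref{eq:gal2} form a Carath\'eodory system for $(u_n-w,\dot u_n-\dot w,v_n-v^0)\in V_n\times V_n\times Y_n$. So a local solution exists, and $v_n$ is of class $C^1$ by~\eqref{eq:gal2}. It suffices to prove the assertions on any interval of existence $[0,\tau]$, with $C$ independent of $\tau$.

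Since $\dot u_n-\dot w\in V_n$, both parts of Lemma~\ref{lem:chain} apply. The integrand in~\eqref{eq:D} vanishes by~\eqref{eq:proj}, so $\mathcal D_n\equiv0$. Since $\dot v_n\in K$, we have $v_n\le v^0\le1$ and thus $\eta\le b(v_n)\le b(1)$. Let $M:=\max_{[0,\tau]}(\norm{u_n}_U+\norm{\dot u_n})$. By~\eqref{eq:data1} and~\eqref{eq:pq}, both $\int_0^\tau|p_n|\de s$ and $\max_{[0,\tau]}|q_n|$ are at most $C(1+M)$. Therefore $\mathcal D_n\equiv0$ yields
\[
\tfrac12\norm{\dot u_n(t)}^2+\mathcal E(u_n(t),v_n(t))+\int_0^t\norm{\dot v_n}_k^2\de s\le C(1+M)\quad\text{for }t\in[0,\tau].
\]
Using $\norm{u_n(t)}\le\norm{u^0}+\int_0^t\norm{\dot u_n}\de s$ and~\eqref{eq:korn}, we get $M^2\le C(1+M)$, hence $M\le C$. The last display now bounds $\int_0^\tau\norm{\dot v_n}_k^2\de s$, and so also $\norm{v_n}_k$. Finally, $\norm{\dot v_n}_k\le\norm{\xi(u_n,v_n)}_k\le C$.
\end{proof}

By~\eqref{eq:bound}, the compact embedding $H^k(\Omega)\hookrightarrow C^0(\overline\Omega)$, and the Arzel\`a--Ascoli theorem, along a subsequence
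\begin{equation}\label{eq:conv}
\begin{aligned}
&u_n\rightharpoonup u\quad\text{in }L^2(0,T;U)\cap H^1(0,T;H),\\
&v_n\rightharpoonup v\quad\text{in }H^1(0,T;H^k(\Omega)),\qquad v_n\to v\quad\text{uniformly on }[0,T]\times\overline\Omega.
\end{aligned}
\end{equation}
Then $b(v_n)\to b(v)$ and $b'(v_n)\to b'(v)$ uniformly, and in particular $A(v_n)u_n\rightharpoonup A(v)u$ in $L^2(0,T;U')$. Moreover, if $J\subseteq[0,T]$ is an interval and $c_n\to c$ in $C^0([0,T]\times\overline\Omega)$ with $c\ge0$, then
\begin{equation}\label{eq:lsc}
\int_J(c\,\mathbb CEu,Eu)\de t\le\liminf_{n\to\infty}\int_J(c_n\mathbb CEu_n,Eu_n)\de t.
\end{equation}
Indeed, by~\eqref{eq:bound} we may replace $c_n$ by $c$ on the right, and a continuous nonnegative quadratic form is weakly lower semicontinuous.

\begin{lemma}\label{lem:limit}
The limit $u$ belongs to $H^2(0,T;V')$, solves~\eqref{eq:wave}, and satisfies $u-w\in L^2(0,T;V)$, $u(0)=u^0$, and $\dot u(0)=u^1$ in $V'$. The limit $v\colon[0,T]\to H^k(\Omega)$ is Lipschitz, $v(0)=v^0$, and $v(t)-v(s)\in K$ for $s\le t$. Moreover, for a.e.\ $t\in(0,T)$,
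\begin{equation}\label{eq:vi}
(\dot v(t)-\xi(u(t),v(t)),\chi)_k\ge0\quad\text{for all }\chi\in K.
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:conv} we have $u-w\in L^2(0,T;V)$, $u(0)=u^0$, and $v_n(t)\rightharpoonup v(t)$ in $H^k(\Omega)$ for every $t$. The first three claims on $v$ follow, because the $v_n$ are uniformly Lipschitz, $v_n(t)-v_n(s)\in K$ for $s\le t$, and $K$ is weakly closed.

Fix $\psi\in\bigcup_mV_m$ and $\varphi\in C^1([0,T])$ with $\varphi(T)=0$. We multiply~\eqref{eq:gal1} by $\varphi$, integrate by parts, and let $n\to\infty$. This gives
\[
\int_0^T\big[\spr{A(v)u-f-g}{\psi}\varphi-(\dot u,\psi)\dot\varphi\big]\de t=(u^1,\psi)\varphi(0).
\]
By density the identity holds for every $\psi\in V$. It says that $\ddot u=f+g-A(v)u\in L^2(0,T;V')$ and $\dot u(0)=u^1$.

For $n\ge j$ we have $\chi_j\in K_n$, so $(\xi(u_n,v_n),\chi_j)_k\le(\dot v_n,\chi_j)_k$ by~\eqref{eq:proj}. We integrate over an interval $J$ and use~\eqref{eq:xi}, treating the quadratic term by~\eqref{eq:lsc} with $c_n=-b'(v_n)\chi_j\ge0$. The other terms converge by~\eqref{eq:conv}, and we obtain
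\[
\int_J(\xi(u,v),\chi_j)_k\de t\le\int_J(\dot v,\chi_j)_k\de t.
\]
Since $J$ is arbitrary, outside a null set of times the inequality in~\eqref{eq:vi} holds for all $\chi_j$, and then by density for all $\chi\in K$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

Lemma~\ref{lem:chain}(a) cannot be applied to the limit, because $\dot u$ need not take values in $U$. We apply it to time averages instead.

\begin{lemma}\label{lem:average}
Let $v\colon[0,T]\to H^k(\Omega)$ be Lipschitz. Let $u\in L^2(0,T;U)\cap H^1(0,T;H)\cap H^2(0,T;V')$ solve~\eqref{eq:wave}, with $u-w\in L^2(0,T;V)$. Then $u\in C^0([0,T];U)\cap C^1([0,T];H)$ and~\eqref{eq:mech} holds.
\end{lemma}

\begin{proof}
It is enough to argue on each of the overlapping intervals $I=[0,2T/3]$ and $I=[T/3,T]$. We keep $A(t)=A(v(t))$ fixed and let the solution and the data vary. The quadruples $X=(u,w,f,g)$ which satisfy~\eqref{eq:wave} and $u-w\in V$ a.e.\ in $I$, and have finite norm
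\[
N(X):=\norm{u}_{L^2(I;U)\cap H^1(I;H)}+\norm{w}_{H^1(I;U)\cap H^2(I;H)}+\norm{f}_{L^2(I;H)}+\norm{g}_{H^1(I;V')},
\]
form a vector space. We call $X$ \emph{regular} if $u\in H^1(I;U)\cap H^2(I;H)$.

\emph{Step 1: an estimate for regular quadruples.} Let $X$ be regular and put $N:=N(X)$. By Lemma~\ref{lem:chain}(a), the identity~\eqref{eq:mech} holds on $I$. The Cauchy--Schwarz inequality then gives $\int_I(|e|+|\dot e|)\de t\le CN^2$, and so $|e|\le CN^2$ on $I$. The functions $\norm{u}$, $\norm{w}_U$, $\norm{\dot w}$, and $\norm{g}_{V'}$ are bounded by $CN$ on $I$, by the embedding of $H^1$ in $C^0$ in the time variable. Hence~\eqref{eq:korn} and~\eqref{eq:pq} yield, at every point of $I$,
\[
\norm{\dot u}^2+\norm{u}_U^2\le C\big(e+q+\norm{u}^2\big)\le CN\big(N+\norm{\dot u}+\norm{u}_U\big).
\]
Therefore, with $C$ independent of $X$,
\begin{equation}\label{eq:sup}
\max_I\big(\norm{\dot u}+\norm{u}_U\big)\le CN(X).
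\end{equation}

\emph{Step 2: approximation by regular quadruples.} Now let $X$ be the quadruple of the statement. Take $0<|h|<T/3$, with $h>0$ for the first interval and $h<0$ for the second. For a square integrable function $y$ on $(0,T)$ with values in a Hilbert space, set
\[
y_h(t):=\frac1h\int_t^{t+h}y(s)\de s\quad\text{for }t\in I,\qquad\text{so that}\quad\frac{\mathrm d}{\mathrm dt}y_h=\frac{y(\cdot+h)-y}{h}.
\]
This operation gains one time derivative and commutes with time derivatives, and $y_h\to y$ in $L^2$ on $I$ as $h\to0$. Averaging~\eqref{eq:wave}, we find
\[
\ddot u_h+Au_h=f_h+g_h+r^h,\qquad\text{where }r^h:=Au_h-(Au)_h.
\]
Clearly $r^h\to0$ in $L^2(I;V')$. When we differentiate $r^h$, the two terms containing $A(t)u(t)$ cancel, and
\[
\dot r^h(t)=\dot A(t)u_h(t)-\frac{A(t+h)-A(t)}{h}\,u(t+h).
\]
Both terms on the right tend to $\dot Au$ in $L^2(I;V')$. Indeed, $u_h$ and $u(\cdot+h)$ tend to $u$ in $L^2(I;U)$, while the difference quotients of $A$ are uniformly bounded and converge a.e.\ to $\dot A$. Thus $r^h\to0$ in $H^1(I;V')$. It follows that $X^h:=(u_h,w_h,f_h,g_h+r^h)$ is a regular quadruple and that $N(X^h-X)\to0$.

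By~\eqref{eq:sup} applied to $X^h-X^{h'}$, the family $u_h$ is Cauchy in $C^0(I;U)\cap C^1(I;H)$, so it converges to $u$ in this space. Finally, write~\eqref{eq:mech} for $X^h$ and let $h\to0$. The function $e$ converges uniformly and the right--hand side converges in $L^1(I)$, so~\eqref{eq:mech} holds for $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(u,v)$ be the limit in~\eqref{eq:conv}. By Lemmas~\ref{lem:limit} and~\ref{lem:average}, it has the regularity required in Definition~\ref{def:weak}, solves~\eqref{eq:wave}, and attains the initial data. By continuity, $u(t)-w(t)\in V$ for every $t$. The inclusion $v(t)-v(s)\in K$ gives (i), and for $s=0$ it gives $v(t)-\bar v\in Y$ and $v(t)\le1$. So $(u,v)$ is a weak solution.

If $v^*$ is as in (ii), then $v^*-v(t)\in K$. By the convexity of $\mathcal E(u,\cdot)+\mathcal H$ and by~\eqref{eq:vi}, at a.e.\ time
\[
\mathcal E(u,v^*)+\mathcal H(v^*)-\mathcal E(u,v)-\mathcal H(v)\ge-(\xi(u,v),v^*-v)_k\ge-(\dot v,v^*-v)_k,
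\]
which is (ii).

We turn to (iii). Formula~\eqref{eq:D} holds by Lemmas~\ref{lem:average} and~\ref{lem:chain}(b). We have $\dot v(t)\in K$ for a.e.\ $t$, since the difference quotients of $v$ lie in $K$. So the integrand in~\eqref{eq:D} is nonnegative by~\eqref{eq:vi}, and $\mathcal D$ is continuous and nonnegative. It therefore suffices to show that $\int_0^T\mathcal D\de t\le0$. By Lemma~\ref{lem:gal},
\begin{align*}
0=\int_0^T\mathcal D_n\de t&=\int_0^T\big[\mathcal F(u_n,\dot u_n,v_n)+(T-t)\norm{\dot v_n}_k^2\big]\de t\\
&\quad-\int_0^T\big[q_n+(T-t)p_n\big]\de t-T\big[\mathcal F(u^0,u_n^1,v^0)-q_n(0)\big].
\end{align*}
The first integral on the right is lower semicontinuous along~\eqref{eq:conv}: we use~\eqref{eq:lsc} with $c_n=b(v_n)$ for the elastic energy, and convexity for the other terms. The second integral is a fixed continuous affine function of $(u_n-w,\dot u_n,A(v_n)u_n)$, which converges weakly in $L^2(0,T;V\times H\times U')$, so it passes to the limit. So does the last term, because $u_n^1\to u^1$ in $H$. Hence $\int_0^T\mathcal D\de t\le0$, and $\mathcal D\equiv0$.
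\end{proof}

\begin{remark}
The proof gives slightly more than the statement. From $\mathcal D\equiv0$, \eqref{eq:D}, \eqref{eq:vi}, and~\eqref{eq:proj} we obtain $\dot v=P_K\xi(u,v)$ a.e.\ in $(0,T)$. The right--hand side is continuous in time. Hence $v\in C^1([0,T];H^k(\Omega))$, and the crack stability condition holds at every $t\in[0,T]$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ada}{\sc R.A.~Adams}: Sobolev spaces. Academic Press, New York, 1975.

\bibitem{AK}{\sc G.~Akagi and M.~Kimura}: Unidirectional evolution equations of diffusion type. {\it J. Differential Equations} {\bf 266} (2019), 1--43.

\bibitem{AT}{\sc L.~Ambrosio and V.M.~Tortorelli}: Approximation of functionals depending on jumps by elliptic functionals via $\Gamma$--convergence. {\it Comm. Pure Appl. Math.} {\bf 43} (1990), 999--1036.

\bibitem{BLR}{\sc B.~Bourdin, C.J.~Larsen, and C.L.~Richardson}: A time--discrete model for dynamic fracture based on crack regularization. {\it Int. J. Fracture} {\bf 168} (2011), 133--143.

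\bibitem{Cap}{\sc M.~Caponi}: Existence of solutions to a phase--field model of dynamic fracture with a crack--dependent dissipation. {\it NoDEA Nonlinear Differential Equations Appl.} {\bf 27} (2020), Paper No.~14. arXiv:1908.01986.

\bibitem{CL}{\sc E.A.~Coddington and N.~Levinson}: Theory of ordinary differential equations. McGraw--Hill, New York, 1955.

\bibitem{Fri}{\sc K.O.~Friedrichs}: The identity of weak and strong extensions of differential operators. {\it Trans. Amer. Math. Soc.} {\bf 55} (1944), 132--151.

\bibitem{LOS}{\sc C.J.~Larsen, C.~Ortner, and E.~S\"uli}: Existence of solutions to a regularized model of dynamic fracture. {\it Math. Models Methods Appl. Sci.} {\bf 20} (2010), 1021--1048.

\bibitem{LM}{\sc J.L.~Lions and E.~Magenes}: Non--homogeneous boundary value problems and applications. Vol.~I. Springer, New York, 1972.

\bibitem{MWK}{\sc M.M.~Miah, R.~Wakida, and M.~Kimura}: Energy--consistent dynamic fracture phase field models: unilateral constraints and finite element simulations. arXiv:2506.14788 (2025).

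\bibitem{Mor}{\sc J.J.~Moreau}: D\'ecomposition orthogonale d'un espace hilbertien selon deux c\^ones mutuellement polaires. {\it C. R. Acad. Sci. Paris} {\bf 255} (1962), 238--240.

\bibitem{OSY}{\sc O.A.~Oleinik, A.S.~Shamaev, and G.A.~Yosifian}: Mathematical problems in elasticity and homogenization. North--Holland, Amsterdam, 1992.

\bibitem{Rou}{\sc T.~Roub\'{\i}\v{c}ek}: Models of dynamic damage and phase--field fracture, and their various time discretisations. arXiv:1906.04110 (2019).

\bibitem{Str}{\sc W.A.~Strauss}: On continuity of functions with values in various Banach spaces. {\it Pacific J. Math.} {\bf 19} (1966), 543--551.

\end{thebibliography}
\end{document}
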